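\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A square, a triangle and non-positive immersions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F65}
\keywords{Non-positive immersions, contractible 2-complexes}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Fisher and Chemtov--Wise that a
contractible 2-complex can fail both non-positive immersions and weak
non-positive immersions. The example is the presentation complex of
$\langle a,b \mid a^4=b^3,\ a=b\rangle$, and one immersion with four vertices
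rules out both properties.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns two conditions on 2-complexes that originate in work of
Wise \cite{Wise}.

\begin{definition}
An \emph{immersion} $Y\looparrowright X$ is a locally injective map. Let $X$ be
a 2-complex, and let $Y$ range over the compact, connected 2-complexes that
immerse in $X$. We say that $X$ has \emph{non-positive immersions} (NPI) if
every such $Y$ with $\chi(Y)>0$ is simply connected, and \emph{weak
non-positive immersions} (WNPI) if every such $Y$ has $\chi(Y)\le 1$.
\end{definition}

Both conditions pass to subcomplexes. Part of their interest comes from
Whitehead's question \cite{Whitehead}, which asks whether asphericity of
2-complexes does the same. As explained in \cite[Section 1]{Fisher}, a positive
answer would follow from either form of the next conjecture \cite{Wise}.

\begin{conjecture}[Wise]\label{conj:wise}
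A contractible 2-complex has NPI (respectively, WNPI).
\end{conjecture}

Both forms are false, and two proofs are known. Fisher \cite{Fisher} ran a
computer search through the Miller--Schupp presentations of the trivial group
\cite{MS}. He certified an immersion with $\chi(Y)=2$ by listing its six
2-cells and its vertex links, and then wedged on a disc to obtain a complex
without NPI. Chemtov and Wise \cite{CW} used Bing's house with two rooms and
other spines of the 3-ball, in which the boundary of a thickening is an
immersed sphere (see also \cite{FN}). A sphere is simply connected, so this
immersion too must be modified to contradict NPI as defined above.

Our aim is to disprove Conjecture \ref{conj:wise} by an argument that needs no
search, no case-by-case check of links and no 3-dimensional topology.

\begin{theorem}\label{thm:main}
The presentation complex $X$ of
\[
    \langle a,b \mid a^4b^{-3},\ ab^{-1}\rangle
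\]
is contractible, and there is an immersion $Y\looparrowright X$ of a compact,
connected 2-complex with $\chi(Y)=2$ and $\pi_1Y\neq 1$. Hence $X$ has neither
NPI nor WNPI.
\end{theorem}

The theorem is proved in Section \ref{sec:example}. The graph used there is, up
to one loop, the graph underlying Fisher's example \cite[Figure 1]{Fisher}. What
is new is the choice of relators, for which the triviality of the group and the
attaching maps of $Y$ can be seen at a glance. Section \ref{sec:generating},
which the proof does not use, describes the mechanism behind the example.

\section{The example}\label{sec:example}

All maps of 2-complexes below are combinatorial. We begin with the standard
description of immersions by labelled graphs (cf.\ \cite{Stallings, HW}).

Let $X$ be the complex of a presentation with generators $a$ and $b$. A directed
graph with edges labelled $a$ or $b$ is \emph{folded} if distinct edges with the
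same label have distinct initial vertices and distinct terminal vertices. In a
folded graph, a path is determined by the word it reads and its first vertex,
and also by that word and its last vertex. If a relator $r$ reads a closed path
starting at a vertex $v$, we may attach a 2-cell along this path and map it onto
the 2-cell of $X$ given by $r$. Call it the \emph{$r$-cell at $v$}.

\begin{lemma}\label{lem:immersion}
Let $Y$ be obtained from a folded graph by attaching such cells, at most one for
each pair $(r,v)$. Then the natural map $Y\to X$ is an immersion.
\end{lemma}

\begin{proof}
It suffices to show that the map is injective on the link of each vertex $u$.
The ends of edges at $u$ have distinct images because the graph is folded.
Suppose that two corners of 2-cells at $u$ have the same image. Then they lie in
$r$-cells for the same $r$, and they come after the same initial segment $w$ of
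$r$. Only one path reads $w$ and ends at $u$, so the two cells start at the same
vertex. Hence the cells are equal, and so are the corners.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The relations give $a=b$ and $a^4=a^3$, so $\pi_1X=1$. Since $\chi(X)=1$, the
free abelian group $H_2(X)$ has rank $0$. A simply connected CW-complex with the
homology of a point is contractible \cite[Corollary 4.33]{Hatcher}, so $X$ is
contractible.

Take the folded graph on the vertices $1,2,3,4$ made of a square and a triangle
(Figure \ref{fig:graph}):
\[
    1\xrightarrow{a}2\xrightarrow{a}3\xrightarrow{a}4\xrightarrow{a}1,
    \qquad\qquad
    1\xrightarrow{b}2\xrightarrow{b}3\xrightarrow{b}1.
\]
From each of the vertices $1,2,3$, the word $a^4b^{-3}$ runs once around the
square and then once backwards around the triangle. From each of the vertices
$1,2$, the word $ab^{-1}$ runs around a bigon. Attach these five cells to obtain
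a compact, connected complex $Y$. It immerses in $X$ by Lemma
\ref{lem:immersion}, and
\[
    \chi(Y)=4-7+5=2.
\]

Finally, give weight $1$ to the two edges that end at the vertex $1$, and weight
$0$ to all other edges. The square and the triangle each have total weight $1$,
and the bigons have weight $0$. So the boundary of every 2-cell has signed
weight $0$, and signed weight defines a homomorphism $\pi_1Y\to\mathbb Z$. It
sends the square to $1$, so $\pi_1Y\ne1$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth, thick,
    v/.style={draw, circle, inner sep=2pt}]
  \node[v] (v1) at (0,0) {$1$};
  \node[v] (v2) at (2.4,0) {$2$};
  \node[v] (v3) at (4.8,0) {$3$};
  \node[v] (v4) at (2.4,1.6) {$4$};
  \draw[->] (v1) to[bend left=14] (v2);
  \draw[->] (v2) to[bend left=14] (v3);
  \draw[->] (v3) to[bend right=20] (v4);
  \draw[->] (v4) to[bend right=20] (v1);
  \draw[->, dashed] (v1) to[bend right=14] (v2);
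  \draw[->, dashed] (v2) to[bend right=14] (v3);
  \draw[->, dashed] (v3) to[bend left=45] (v1);
\end{tikzpicture}
\caption{The 1-skeleton of $Y$, with $a$ solid and $b$ dashed.}
\label{fig:graph}
\end{figure}

\begin{remark}
The same proof applies to $\langle a,b\mid a^{n+1}b^{-n},\ ab^{-1}\rangle$ for
every $n\ge2$. Take an $a$-cycle on $1,\dots,n+1$ and a $b$-cycle on
$1,\dots,n$, and attach $n$ long cells and $n-1$ bigons. Then $\pi_1Y\neq1$ and
$\chi(Y)=(n+1)-(2n+1)+(2n-1)=n-1$.
\end{remark}

\section{Immersions from permutations}\label{sec:generating}

The example comes from a count of fixed points. The complex of a two-generator,
one-relator presentation has Euler characteristic $0$, and so do its finite
covers. Each closed lift of a second relator then adds $1$.

\begin{proposition}\label{prop:count}
Let $X$ be the presentation complex of $\langle a,b\mid r,s\rangle$. Suppose
that the free group on $a,b$ acts transitively on the right of a finite set $V$,
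that $r$ acts trivially, and that $s$ has exactly $k$ fixed points. Then there
is an immersion $Y\looparrowright X$ with $Y$ compact and connected and
$\chi(Y)=k$.
\end{proposition}

\begin{proof}
The graph with vertex set $V$ and edges $v\xrightarrow{a}va$ and
$v\xrightarrow{b}vb$ is folded and connected. Attach the $r$-cell at every
vertex and the $s$-cell at every fixed point of $s$. The result immerses in $X$
by Lemma \ref{lem:immersion}, and its Euler characteristic is
$|V|-2|V|+(|V|+k)=k$.
\end{proof}

Let $a$ and $b$ act as $(1\,2\,3\,4)$ and $(1\,2\,3)$. Then $a^4b^{-3}$ acts
trivially and $ab^{-1}$ acts as $(3\,4)$, so $k=2$. Deleting the $b$-loop at $4$
and the one 2-cell that runs over it leaves the complex of Section
\ref{sec:example}.

The same action explains Fisher's example
$\langle a,b\mid ab^2ab^{-1},\ bab^{-1}a^{-2}\rangle$. Since $b^2$ acts as
$b^{-1}$, the first relator acts as $(ab^{-1})^2$, which is trivial. The second
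acts as $(1\,4)$. Again $k=2$, and Proposition \ref{prop:count} gives the
immersion of \cite[Figure 1]{Fisher}.

Varying the action shows that a single contractible complex can fail WNPI by an
arbitrary amount.

\begin{proposition}
The presentation complex of $\langle a,b\mid a^3b^{-2},\ ab^{-1}\rangle$ is
contractible. For every prime $p$, it receives an immersion from a compact,
connected 2-complex of Euler characteristic $p-1$.
\end{proposition}

\begin{proof}
Contractibility is proved as in Theorem \ref{thm:main}. Let $a$ and $b$ act on
the non-zero row vectors of $\mathbb F_p^2$ by the classical generators of
$\mathrm{SL}_2(\mathbb Z)$,
\[
    A=\begin{pmatrix}1&-1\\1&0\end{pmatrix},\qquad
    B=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
Then $A^3=B^2=-I$, so the first relator acts trivially. The second acts by
$U=AB^{-1}\colon(x,y)\mapsto(x,x+y)$, which fixes exactly $p-1$ non-zero
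vectors. To see that the action is transitive, apply
$B\colon(x,y)\mapsto(y,-x)$ if necessary to make $x\ne0$. A power of $U$ takes
$(x,y)$ to $(x,1)$, then $B$ takes this to $(1,-x)$, and a power of $U$ takes
that to $(1,0)$. Now apply Proposition \ref{prop:count}.
\end{proof}

\end{document}
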